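\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,fullpage,amsthm}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Phase diagram for coalescing random walks among annihilating traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Each site of $\Z^d$ starts with an $A$ particle with probability $p$, and with a $B$ particle otherwise.
The $A$ particles walk at rate one and coalesce, the $B$ particles walk at rate $\lambda\ge0$ and ignore each other,
and unlike particles annihilate in pairs. Ahn, Junge, Lyu, Reeves, Richey and Sivakoff asked whether the critical density
$p_c$ for survival of the $A$ particles is less than one. We answer this for all $d$ and $\lambda$:
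$p_c<1$ if and only if $d=1$ or $\lambda>0$.
The proofs use negative association and monotonicity to turn moment equations that are not closed into one-sided bounds.
\end{abstract}

\section{Introduction} \label{s1}
Section \ref{s1.1} defines the particle system, states the two theorems and gives the intuition for them.
Section \ref{s1.2} describes earlier work and the origin of the method.

\subsection{Summary of main results} \label{s1.1}
\noindent
\textbf{Particle Rules.} Initially each site of $\Z^d$ independently holds one particle, of type $A$ with probability $p$
and of type $B$ with probability $\eps=1-p$. Particles perform continuous time simple random walks, at rate $1$ for type $A$ and
at rate $\lambda\ge0$ for type $B$. There are two reactions, both instantaneous.

\vspace{.05in}
\textit{Coalescence.} Two $A$ particles that meet become a single $A$ particle.

\vspace{.05in}
\textit{Annihilation.} An $A$ particle that meets one or more $B$ particles is removed, together with exactly one of them.

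\vspace{.05in}
\noindent
We follow an $A$ particle through its coalescences. Let $\psi(t)$ be the probability that the origin starts with an $A$ particle
which has not been annihilated by time $t$, and let $b(t)$ be the expected number of $B$ particles per site. Set
\[
p_c=p_c(d,\lambda)=\inf\{p:\psi(\infty)>0\}.
\]
This is the system of \cite{AJLRRS} with parameters $\lambda_A=1$, $\lambda_B=\lambda$, $M=\infty$, $N=0$, and by Theorem 1 there
$p_c$ is their critical value. Question 4 of \cite{AJLRRS} asks, for each $d$ and $\lambda$, whether $p_c<1$. Write
\[
\nu=\min\{d/2,1\},\qquad \theta_*=1 \ \mbox{ if $d=1$},\qquad \theta_*=1+\lambda \ \mbox{ if $d\ge2$}.
\]
\begin{Theorem} \label{t1}
If $d=1$ or $\lambda>0$ then $p_c<1$. Moreover $\psi(\infty)\to1$ as $p\to1$, and for each $\theta<\theta_*$
we have $b(t)=O(t^{-\theta})$ whenever $p$ is close enough to $1$.
\end{Theorem}
\begin{Theorem} \label{t2}
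If $d\ge2$ and $\lambda=0$ then $\psi(\infty)=0$ for every $p<1$, so that $p_c=1$. In $d=2$ we also have $b(\infty)>0$ for every $p<1$.
\end{Theorem}
Together these answer Question 4 in every case. Theorem \ref{t2} also gives an exact critical value for non-symmetric parameters,
as requested in Question 3 of \cite{AJLRRS}. We do not determine $p_c$ when it is less than one.

The following heuristics explain the dichotomy; they are not used in the proofs.
Without $B$ particles the density of $A$ particles decays like $t^{-\nu}$, with a logarithmic correction in $d=2$.
A single $B$ particle among them survives with probability at most about $t^{-\theta_*}$.
The hypothesis of Theorem \ref{t1} says exactly that $\theta_*>\nu$, so that rare $B$ particles become relatively rarer.
The case $\theta_*=\nu$ is marginal. In $d\ge3$ the effective rate equations for the densities $\alpha$ and $b$ of the two types are
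\[
\alpha'=-\gamma\alpha^2-(1+\lambda)\gamma\alpha b,\qquad b'=-(1+\lambda)\gamma\alpha b,
\]
where $\gamma$ is the escape probability of the walk. When $\lambda=0$ they give $(\log (b/\alpha))'=\gamma b>0$, and the
$B$ particles slowly take over. In $d=2$ there is a different mechanism. A small square of static $B$ particles is hit
hardly more often than a single site, yet it can absorb many hits. Rare squares therefore lift $b(t)$ above $t^{-1}$ by a power of $t$.

\subsection{Background for model} \label{s1.2}
Without coalescence this is two-type annihilation, studied in \cite{BL} for equal rates, in \cite{CRS} for unequal rates,
and in \cite{DGJLS,BP} for static $B$ particles, where it is called parking. There the difference of the two densities is conserved,
which places the transition at $p=1/2$. Coalescence destroys this conservation law. Ahn et al.\ \cite{AJLRRS} characterise $p_c$
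implicitly, through the mean size of a cluster when it is annihilated. They single out $d=1$, $\lambda=0$ as already open,
and report simulations that suggest $p_c\in(0.6,0.8)$ in that case. We know of no earlier work that decides any case of their question.

Our starting point is the paper of Connaughton, Rajesh, Tribe and Zaboronski \cite{CRTZ} on coalescing masses with deposition and evaporation.
They show that the negative association of coalescing walks survives the extra mechanisms, and that, with monotonicity,
it replaces the moment equations by inequalities strong enough to establish a phase transition.
Negative correlations for pure coalescence go back to Arratia \cite{Arratia} and van den Berg and Kesten \cite{vdBK}.
In our model the removals depend on the configuration, so this method cannot be applied to the full system.
We apply it instead to coalescing walks that are absorbed along a \emph{prescribed} path. This controls the number of hits on one $B$ particle.
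The other $B$ particles are handled by a counting argument, since each of them can cancel at most one hit.

The survival exponents for a single test particle are known in the physics literature; see \cite{FG} for $d=1$ and \cite{KBR,RZ} for higher dimensions.
Lemma \ref{upper} is a short version of the rate equation argument of \cite{vdBK}.
The induction on scales in section \ref{s3.2} is of a familiar general type (see for example \cite{KS}),
and Lemma \ref{reduction} is a variant of a step in \cite{AJLRRS,CRS}.

\section{Correlations and moments} \label{s2}
Section \ref{s2.1} gives the construction, the results we quote, and the negative association property.
Section \ref{s2.2} derives the moment inequalities, and section \ref{s2.3} proves negative association.

\subsection{Tools} \label{s2.1}
Place arrows along each directed edge of $\Z^d$ at the times of independent Poisson processes of rate $1/(2d)$.
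Following them from a space-time point gives an \emph{arrow path}. Arrow paths are rate one walks, independent until they meet and equal afterwards.
The $A$ particles follow the arrows. Each site also carries an independent rate $\lambda$ walk and an independent uniform label,
for use by a $B$ particle starting there. An $A$ particle that meets several $B$ particles removes the one with the highest label.
See \cite{AJLRRS,CRS} for the construction of such systems on the infinite lattice. Let $(\F_t)$ be the natural filtration.
Constants $c,C$ may change from line to line, and distances are in the supremum norm.

Let $X$ be a rate one walk, $g_u(x)=P_0[X_u=x]$, and let $\tau$ be the hitting time of the origin.
Let $R(u)=\sum_yP_y[\tau\le u]$, which is the expected range of $X$ up to time $u$.
We use the local limit theorem, Gaussian bounds on the maximal displacement, and the following standard estimates (see \cite{LL}):
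\begin{align}
d=1:&\quad R(u)\le C\sqrt u, \qquad P_x[\tau>u]\le C|x|/\sqrt u; \label{rw1}\\
d=2:&\quad R(u)\sim \pi u/\log u, \qquad P_x[\tau>u]\le C\log(2+|x|)/\log u; \label{rw2}\\
d\ge3:&\quad 0\le R'(u)-\gamma\le Cu^{1-d/2}, \qquad P_x[X_v=0\mbox{ for some }v\ge u]\le Cu^{1-d/2}. \label{rw3}
\end{align}
Here $u\ge2$. The Markov property shows that the range has second moment at most $2R(u)^2$.

The \emph{full system} $\xi_t$ is the set of positions of the arrow paths started from all sites at time zero. It contains all the $A$ particles.
Let $a(t)=P[0\in\xi_t]$, and let $n_t$ be the number of these paths that are at the origin at time $t$.
\begin{Proposition}[Bramson and Griffeath \cite{BG}, Sawyer \cite{Sawyer}] \label{bg}
As $t\to\infty$, $a(t)\sim\log t/(\pi t)$ in $d=2$ and $a(t)\sim1/(\gamma t)$ in $d\ge3$.
In both cases the law of $a(t)n_t$, conditioned on $n_t>0$, converges to the exponential law of mean one.
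\end{Proposition}

We allow three ways of removing particles from a system of coalescing walks.
They may be deleted on leaving a fixed region. They may be \emph{thinned} at finitely many fixed times, independently and with site dependent probabilities.
They may be \emph{absorbed} by a trap, meaning a deterministic finite set of sites, possibly empty, that is piecewise constant in time.
\begin{Lemma} \label{na}
Start coalescing walks from a deterministic set, with any of these removals.
\begin{enumerate}
\item[(i)] At each fixed time the occupation variables are negatively associated: increasing functions of disjoint sets of them are negatively correlated.
\item[(ii)] The number $H$ of particles absorbed up to a fixed time satisfies, for all real $\beta$,
\[
E[e^{\beta H}]\le\exp\left((e^\beta-1)E[H]\right).
\]
\end{enumerate}
\end{Lemma}
\noindent
\textbf{Comment.} By (i), a sum of occupation variables with non-negative weights obeys the same variance, Chernoff and Bernstein bounds as if
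its terms were independent \cite{DR}. So does the number of empty sets in a family of disjoint sets.

\subsection{Density bounds via moment equations} \label{s2.2}
\begin{Lemma} \label{lower}
Run coalescing walks for time $h$ from an independent random set $\Xi$ with $P[y\in\Xi]=\rho$ and $P[y,y'\in\Xi]\le\rho^2$ for all $y\ne y'$.
Then each site is occupied with probability at least
\[
\max\left\{\rho-\tfrac12\rho^2R(2h),\ \frac{\rho}{1+\rho R(2h)}\right\}.
\]
\end{Lemma}
\begin{proof}
Let $N$ count the points of $\Xi$ whose paths end at the given site. Then $E[N]=\rho$. The difference of two paths is a rate two walk until they meet,
so translation invariance of the arrows gives $E[N(N-1)]\le\rho^2\sum_{z\ne0}P_z[\tau\le2h]\le\rho^2R(2h)$.
Now use $P[N\ge1]\ge E[N]-E\binom N2$ and $P[N\ge1]\ge E[N]^2/E[N^2]$.
\end{proof}
\begin{Lemma} \label{upper}
In $d\ge3$, for large $s$ and $h=s^{5/6}$,
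\[
a(s+h)\le a(s)\left(1-\gamma a(s)h+Cs^{-1/3}\right).
\]
\end{Lemma}
\begin{proof}
Take $\Xi=\xi_s$, $\rho=a(s)\le C/s$ and $N$ as above. Then $a(s+h)\le\rho-E\binom N2+E\binom N3$.
By Lemma \ref{na}, $E\binom N3\le\rho^3E[n_h^3]\le C\rho^3h^2$ (see appendix \ref{s5.2}).
Considering the last exit from the origin gives $P_z[\tau\le2h]\ge\gamma\int_0^{2h}g_u(z)\,du$. Also
\[
\sum_zg_u(z)P[0,z\in\Xi]=E\Big[\Big(\sum_{y\in\Xi}g_{u/2}(y)\Big)^2\Big]\ge\rho^2 .
\]
Remove the term $z=0$ and integrate only over $u\ge s^{2/3}$ to find
\[
E\binom N2=\frac12\sum_{z\ne0}P[0,z\in\Xi]\,P_z[\tau\le2h]
\ge\frac\gamma2\int_{s^{2/3}}^{2h}\left(\rho^2-\rho g_u(0)\right)du\ge\gamma\rho^2h-C\rho s^{-1/3}.
\]
Since $\rho^2h^2\le Cs^{-1/3}$, the lemma follows.
\end{proof}

\subsection{Proof of negative association} \label{s2.3}
The proofs in \cite{vdBK,CRTZ} use the van den Berg--Kesten--Reimer inequality. For our removals a direct induction is shorter.

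Let $\xi\in\{0,1\}^V$ be negatively associated, with $V$ finite. Fix $x\in V$. For $y\in V\cup\{\dagger\}$, let $\xi^y$ be the result of
moving the particle at $x$, if there is one, to $y$. It coalesces with any particle there, and it is deleted if $y=\dagger$.
We claim that $\xi^y$ is negatively associated when $y$ is random and independent of $\xi$.

Let $f_1,f_2$ be increasing and depend on disjoint sets $V_1,V_2$ of coordinates. For fixed $y$, the coordinate $\xi(x)$ enters $f_i(\xi^y)$ only if $y\in V_i$.
So $f_1(\xi^y)$ and $f_2(\xi^y)$ are increasing functions of disjoint sets of coordinates of $\xi$, and
\[
E[f_1(\xi^y)f_2(\xi^y)]\le F_1(y)F_2(y),\qquad\mbox{where }F_i(y)=E[f_i(\xi^y)].
\]
The functions $F_i(y)-F_i(\dagger)$ are non-negative and their product vanishes. Hence $F_1(y)$ and $F_2(y)$ are negatively correlated
for random $y$, which proves the claim.

Now restrict the walks to a finite box, discretise time, and update the sites one by one.
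Split the time interval into finitely many pieces, and send each absorbed particle to an extra site of $V$ that records the piece and the place of absorption.
Every step and every removal is then a move of the above form. Negative association passes to the limit as the time step shrinks,
and then as the box grows. This proves (i). It also shows that the occupation variables of the extra sites are negatively associated, so their
sum satisfies the inequality in (ii). These sums increase to $H$ as the pieces are refined, which proves (ii). \qed

\section{Survival} \label{s3}
Throughout this section $d=1$ or $\lambda>0$, so that $\theta_*>\nu$. Section \ref{s3.1} shows that one $B$ path is hit many times by coalescing walks.
Section \ref{s3.2} uses this to bound the density of $B$ particles along a sequence of times, and section \ref{s3.3} deduces Theorem \ref{t1}.
Write $\langle x\rangle$ for the largest power of two not exceeding $x$. A \emph{grid cube} of side $r$ is a translate of $\{0,\ldots,r-1\}^d$ by an element of $r\Z^d$.

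\subsection{Flux into a moving trap} \label{s3.1}
\begin{Proposition} \label{flux}
Fix $\theta<\theta_*$. There is $\beta_*\ge1$ such that the following holds for all small $\delta>0$, all $\sigma>0$ small enough given $\delta$, and all large $t$.
Put $K=t^\delta$, $T=Kt$ and $r=\langle t^{\nu/d+\sigma}\rangle$. Start coalescing walks from a set with one point in each grid cube of side $r$,
and let $Y$ be an independent rate $\lambda$ walk from any site. One can thin the particles, and let $Y$ absorb them during a set of times
in $[0,T/3]$ depending on $Y$, so that the number $H$ absorbed satisfies
\[
E[e^{-\beta_*H}]\le K^{-\theta}.
\]
If $d\ge2$, nothing is absorbed before time $t$.
\end{Proposition}
In both proofs below $\eta>0$ is a small constant, chosen first and depending on $\theta$.

\subsubsection{Dimensions $d\ge2$}
\noindent
\textbf{Step 1: Equalise the density.} For the moment ignore $Y$. At time $r^2$ each site is occupied with probability at least $\rho_0=cr^{-d}$,
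as we see by following the one initial point in its cube. Thin so that every site is occupied with probability exactly $\rho_0$.
Let $s_j=r^2+jt$ for $0\le j\le J=\lfloor K/4\rfloor$, and note that $s_J\le T/3$.
By Lemmas \ref{na} and \ref{lower} we can thin at each $s_j$ so that every site is occupied with probability exactly $\rho_j$, where
\[
x_j=\tfrac12\rho_jR(2t),\qquad x_{j+1}=x_j-x_j^2 .
\]
Here $t^{-(d+1)\sigma}\le x_0\le Ct^{-d\sigma}$. From $1/x_{j+1}=1/x_j+1/(1-x_j)$ we get
$(1-x_0)/(x_0^{-1}+j)\le x_j\le1/(x_0^{-1}+j)$. Hence, if $\sigma/\delta$ is small,
\begin{equation} \label{xsums}
\sum_{j=1}^{J-1}x_j\ge(1-\eta)\log K,\qquad\sum_jx_j^2\le x_0,\qquad\sum_{i<j}\frac{\rho_i}{j-i}\le C\delta\rho_j\log t .
\end{equation}

\noindent
\textbf{Step 2: Choose the absorbing times.} For $1\le j<J$ let $I_j=[s_j,s_j+(1-\eta)t]$.
Let $\mathcal R_j$ be the number of sites visited during $I_j$ by $X-Y$, with $X$ an independent rate one walk.
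Put $V_j=E[\mathcal R_j|Y]$ and $\bar R=R((1+\lambda)t)$. Then $V_j$ is the sum over $y$ of the conditional probability that the arrow path from $(y,s_j)$
meets $Y$ during $I_j$.

Call $j$ \emph{good} if $E[\mathcal R_j^2|Y]\le\bar R^2/\eta^2$. The trap is active only during the intervals $I_j$ with $j$ good.
The variables $\tilde V_j=V_j1_{\{j\text{ good}\}}$ are independent and bounded by $\bar R/\eta$.
Since $E[\mathcal R_j^2]\le2\bar R^2$, the index $j$ is bad with probability at most $2\eta^2$, and Cauchy--Schwarz gives $E[V_j-\tilde V_j]\le2\eta\bar R$.
By (\ref{rw2}) and (\ref{rw3}), $R$ is regularly varying of index one. So for large $t$
\begin{equation} \label{meanV}
\rho_jE[\tilde V_j]\ge\rho_j\left(R((1+\lambda)(1-\eta)t)-2\eta\bar R\right)\ge(1+\lambda)(1-4\eta)x_j .
\end{equation}

\noindent
\textbf{Step 3: Count the absorptions.} Condition on $Y$, keep the thinning of Step 1, and let $H_j$ be the number absorbed during $I_j$.
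Clearly $E[H_i|Y]\le\rho_i\bar R/\eta$. Absorption empties a site at time $s_j$ only if that site lies on the arrow path continuing from an earlier absorption.
By (\ref{xsums}) this has probability at most
\[
\sum_{i<j}\frac{\rho_i\bar R}{\eta}\,\frac{C}{(\eta(j-i)t)^{d/2}}
\le\frac{C}{\eta^2\log t}\sum_{i<j}\frac{\rho_i}{j-i}\le\frac{C\delta}{\eta^2}\rho_j ,
\]
which is at most $\eta\rho_j$ if $\delta$ is small.

For good $j$, $H_j$ is at least the number of particles present at time $s_j$ whose paths meet $Y$ during $I_j$, minus the number of pairs of these that coalesce during $I_j$.
The first number has mean at least $(1-\eta)\rho_jV_j$. By negative correlation the second has mean at most $\rho_j^2E[\mathcal R_j\mathcal R'|Y]$,
where $\mathcal R'$ is the range during $I_j$ of $X-X'$, and $X'$ is a further independent walk. By Cauchy--Schwarz this is at most $Cx_j^2/\eta$.
Summing over $j$, for large $t$,
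\[
E[H|Y]\ge(1-\eta)\sum_j\rho_j\tilde V_j-1 .
\]
Choose $\beta_*$ with $e^{-\beta_*}\le\eta$ and apply Lemma \ref{na}(ii) given $Y$.
The terms $\rho_j\tilde V_j$ are independent, and uniformly small when $t$ is large. Hence
\[
E[e^{-\beta_*H}]\le e\prod_jE\left[e^{-(1-\eta)^2\rho_j\tilde V_j}\right]\le e\exp\Big(-(1-\eta)^3\sum_j\rho_jE[\tilde V_j]\Big).
\]
For small $\eta$ this is at most $K^{-\theta}$, by (\ref{xsums}) and (\ref{meanV}). \qed

\subsubsection{Dimension $d=1$}
We use no thinning, and the trap is always active. Let $G$ be a large constant, $M=(\log G)^2$ and $s_j=r^2G^j$.
Define $n$ by $s_n\le T/3<s_{n+1}$, so that $G^n\ge Kt^{-2\sigma}/(3G)$.
For $0\le j<n$ pick initial points $z_j^\pm$ within distance $\sqrt{s_j}$ of $Y_0\pm4M\sqrt{s_j}$.
Call $j$ \emph{regular} if, up to time $s_j$, the walk $Y$ and the arrow paths from $z_j^\pm$ all stay within $M\sqrt{s_j}$ of their starting points.

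If $j$ is regular, then at time $s_j$ there are unabsorbed particles on both sides of $Y$, within distance $7M\sqrt{s_j}$.
Given the future of $Y$, the chance that the right one avoids $Y$ until $s_{j+1}$ is decreasing in the path $Y$, and the chance for the left one is increasing.
By the Harris inequality and (\ref{rw1}), both avoid $Y$ with probability at most $CM^2/G$.
Take $\beta_*=\log G$. For large $G$, on the event that $j$ is regular, the number $H_j$ absorbed during $(s_j,s_{j+1}]$ therefore satisfies
$E[e^{-\beta_*H_j}|\F_{s_j}]\le G^{-(1-\eta)}$. Iterating,
\begin{equation} \label{superm}
E\left[e^{-\beta_*H}G^{(1-\eta)\#\{j\text{ regular}\}}\right]\le1 .
\end{equation}

The conditions on the arrow paths involve disjoint intervals of $\Z$ for different $j$. They are thus independent, and each fails with probability at most $Ce^{-M}$.
For $Y$, let $O_i=\sup\{|Y_u-Y_{s_{i-1}}|:s_{i-1}\le u\le s_i\}$, with $s_{-1}=0$. Then
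\[
\sum_{j<n}s_j^{-1/2}\sup_{u\le s_j}|Y_u-Y_0|\le2\sum_{i<n}s_i^{-1/2}O_i ,
\]
and the exponential of the right side has mean at most $C^n$.
So more than $\eta n$ indices are irregular with probability at most $C^ne^{-\eta Mn/2}$, which is at most $G^{-n}$ for large $G$.
With (\ref{superm}) this gives $E[e^{-\beta_*H}]\le2G^{-(1-\eta)^2n}$. This is at most $K^{-\theta}$ when $\eta$ and $\sigma/\delta$ are small. \qed

\subsection{Induction on scales} \label{s3.2}
Fix $\nu<\theta_1<\theta_0<\theta<\theta_*$, with $\theta_1<d/2$ if $d\ge3$, and take $\beta_*$ from Proposition \ref{flux}.
Then choose $\delta$ small, $\sigma$ small, $t_0$ large and $\eps$ small, in this order. Set
\[
t_{k+1}=t_k^{1+\delta},\qquad u_k=t_k-t_0,\qquad
\beta_k=\begin{cases}\beta_*(1+t_k^{-\sigma/4})&\mbox{if $d\le2$,}\\ t_k^{\theta_1-d/2}&\mbox{if $d\ge3$.}\end{cases}
\]
A \emph{$k$-block} is a grid cube of side $r_k=\langle t_k^{\nu/d+\sigma}\rangle$, and a \emph{$k$-box} is a grid cube of side $\ell_k=\langle t_k^{1/2+3\sigma}\rangle$.
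A block is \emph{vacant} if it contains no $A$ particle. For a union $S$ of $k$-blocks, let $D_k(S)$ be the number of $B$ particles in $S$
plus the number of vacant $k$-blocks in $S$, both at time $u_k$. We call these objects \emph{defects}.
\begin{Proposition} \label{induction}
For all $k\ge0$ and every finite union $S$ of $k$-boxes,
\begin{equation} \label{hyp}
E\left[e^{\beta_kD_k(S)}\right]\le\exp\left(\beta_kt_k^{-\theta_0}|S|\right).
\end{equation}
\end{Proposition}
At time $u_0=0$, $D_0(S)$ is at most twice the number of $B$ particles in $S$, so (\ref{hyp}) holds for small $\eps$.
Assume it for $k$. Write $t=t_k$, $T=t_{k+1}=Kt$, $\ell=\ell_{k+1}$ and
\[
w=\langle T^{1/2+\sigma}\rangle,\quad\zeta=\tfrac1{12}t^{-\sigma/4},\quad\beta=(1-\zeta)\beta_k,\quad
n_*=t^{\sigma/2}/\beta_k,\quad\kappa=t^\sigma K^{-\theta},\quad\kappa'=e^{-t^\sigma/5}.
\]
Note that $\beta_{k+1}\le(1-\zeta)^2\beta$, and that $\beta\ge\beta_*$ if $d\le2$.
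In Steps 1 and 2 we condition on $\F_{u_k}$ and measure time from $u_k$, so the period under study ends at time $T-t$.

\vspace{.05in}
\noindent
\textbf{Step 1: Localise.} A \emph{cell} is a translate of a $(k+1)$-box by an element of $w\Z^d$.
Removing a margin of width $w$ leaves its \emph{interior}, and removing a margin of width $2w$ leaves its \emph{core}.
All three sets are unions of $k$-boxes and also unions of $(k+1)$-blocks. Fix a cell and let $N=D_k(\mbox{cell})$.

In each $k$-block of $\Z^d$ choose a \emph{reference site}, occupied by an $A$ particle unless the block is vacant.
The coalescing walks from these sites are the \emph{reference particles}.
The \emph{local} reference particles are those started in the interior, deleted when they leave it.
The \emph{local system} obeys the particle rules, using the same arrows, walks and labels. It starts with only the $B$ particles in the cell and the $A$ particles
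at reference sites in the interior, and its $A$ particles are deleted when they leave the interior. Define
\begin{itemize}
\item $D$, the number of defects of the local system in the core at time $T-t$, using $(k+1)$-blocks;
\item $W$, the number of $(k+1)$-blocks in the core with no local reference particle at time $T-t$;
\item $I$, the number of $B$ particles of the true system that start outside the cell and either are annihilated in the interior by time $T-t$, or are in the core at that time.
\end{itemize}

\noindent
\textbf{Claim 1.} $W\le D\le N+W$ and $D_{k+1}(\mbox{core})\le N+W+I$. If $I=0$ then $D_{k+1}(\mbox{core})\le D$.

\vspace{.05in}
Local $A$ particles always sit on local reference particles, so $W\le D$.
Call a local reference particle a \emph{ghost} if it carries no local $A$ particle. Trace a ghost back to a reference site.
Either that site was in a vacant block, or the $A$ particle that started there was annihilated on the way, by some $B$ particle.
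\emph{Charge} the ghost to that block or to that $B$ particle. Two paths with the same charge share a space-time point, and agree from then on.
So different ghosts have different charges, and these differ from the surviving $B$ particles.
Each vacant block in the core is counted by $W$ or contains a ghost, which gives $D\le N+W$.
The same argument for the true system gives the second bound. The last statement is monotonicity, checked in appendix \ref{s5.1}.

\vspace{.05in}
Put $U=D$ if $N\le n_*$, and $U=N+W$ otherwise. By Claim 1,
\begin{equation} \label{Ubound}
D_{k+1}(\mbox{core})\le U+(n_*+1)I .
\end{equation}
The variable $U$ depends only on the arrows leaving sites of the cell and on the $B$ particles that start in it.
So these variables are conditionally independent for disjoint cells.

\vspace{.05in}
\noindent
\textbf{Step 2: Estimate one cell.}

\vspace{.05in}
\noindent
\textbf{Claim 2.} $E[e^{\beta U}|\F_{u_k}]\le1+\kappa'+\kappa(e^{\beta_kN}-1)$.

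\vspace{.05in}
Consider three exceptional events.
\begin{enumerate}
\item[(a)] By time $T-t$, a displacement of more than $w/10$ is made by some arrow path that starts at time $0$ and meets the cell, or by the walk of some $B$ particle from the cell.
\item[(b)] At time $T-t$ some $(k+1)$-block in the core contains fewer than $t^\sigma$ reference particles.
\item[(c)] At time $T-t$ some $(k+1)$-block in the core has at least $t^\sigma$ sites on arrow paths started from the ghosts of time $T/3$.
\end{enumerate}
Event (a) has probability at most $\exp(-cT^{2\sigma})$. For (b), thin the reference particles at time $r_k^2$ to the constant density $cr_k^{-d}$, as in section \ref{s3.1}.
The second bound in Lemma \ref{lower}, with $R(2T)\le CT^\nu$, shows that their density at time $T-t$ is at least $cT^{-\nu}$.
The mean number in a $(k+1)$-block is thus at least $cT^{d\sigma}\ge4t^\sigma$. By the Chernoff bound, (b) has probability at most $\ell^de^{-t^\sigma}$.
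Applying Lemma \ref{na} to the blocks with no local reference particle, we deduce that $E[e^{2\beta W}]\le2$.

If $N>n_*$ this gives $E[e^{\beta U}]\le2e^{\beta N}\le2e^{-\zeta t^{\sigma/2}}e^{\beta_kN}$, and the claim follows.

From now on suppose $N\le n_*$, so that there are at most $n_*$ ghosts at any time. If $d\le2$ then $n_*<t^\sigma$ and (c) cannot occur.
If $d\ge3$ then, given the state at time $T/3$, the count in (c) has mean at most $Cn_*r_{k+1}^dT^{-d/2}\le1$, since $\theta_1>1$, and the Chernoff bound applies again.
So the union $\mathcal E$ of the three events has probability at most $e^{-t^\sigma/2}$. By Cauchy--Schwarz,
\begin{equation} \label{exc}
E[e^{\beta D};\mathcal E]\le e^{t^{\sigma/2}}\left(E[e^{2\beta W}]\,P[\mathcal E]\right)^{1/2}\le\kappa' .
\end{equation}

Call a $B$ particle \emph{relevant} if it starts within distance $w/2$ of the core.
Let $Z$ be the number of relevant particles alive in the local system at time $T/3$. Off $\mathcal E$ we have $D\le Z$.
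Indeed, a vacant block in the core contains at least $t^\sigma$ ghosts, and one of them does not descend from a ghost of time $T/3$.
That one is charged to a $B$ particle annihilated after time $T/3$. Since (a) does not occur, this particle is relevant, as is every $B$ particle that ends in the core.

For each relevant particle $i$, apply Proposition \ref{flux} to its walk and to the reference particles, and call the resulting count $H_i$.
Suppose that $\mathcal E$ does not occur and that $i$ is alive at time $T/3$.
Each particle counted by $H_i$ is then a local reference particle, and it is a ghost at the moment of absorption, because $i$ survives the meeting.
Choose its charge along a path that was not thinned or absorbed earlier. Two such paths with the same charge would be absorbed together.
So these $H_i$ charges are distinct, and
\begin{equation} \label{count}
Z\le N-H_i .
\end{equation}

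If $d\le2$, then (\ref{count}) gives $e^{\beta Z}-1\le e^{\beta N}\sum_ie^{-\beta H_i}$ off $\mathcal E$. Therefore
\[
E[e^{\beta Z}-1;\mathcal E^c]\le Ne^{\beta N}K^{-\theta}\le\kappa(e^{\beta N}-1).
\]

If $d\ge3$ we use only that, off $\mathcal E$, a surviving particle $i$ either has $H_i=0$ or meets a ghost after time $t$.
Give each defect of the cell a trajectory. For a vacant block it is the arrow path from the reference site.
For a $B$ particle it is its own walk until it is annihilated in the local system, and the arrow path afterwards.
A ghost lies on the trajectory of its charge. The difference between the walk of $i$ and the trajectory of another defect makes symmetric nearest neighbour jumps
at a predictable total rate of at least $\lambda$. It is thus a rate one walk run on a clock that reads at least $\lambda t$ at time $t$.
By (\ref{rw3}) it visits the origin after time $t$ with probability at most $Ct^{1-d/2}$. Hence
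\[
P[i\mbox{ is alive at time }T/3;\ \mathcal E^c]\le K^{-\theta}+Cn_*t^{1-d/2}=K^{-\theta}+Ct^{\sigma/2+1-\theta_1}\le\kappa .
\]
For $N\ge1$, convexity gives $e^{\beta Z}-1\le(Z/N)(e^{\beta N}-1)$. So again $E[e^{\beta Z}-1;\mathcal E^c]\le\kappa(e^{\beta N}-1)$.
Together with (\ref{exc}) this proves Claim 2.

\vspace{.05in}
\noindent
\textbf{Step 3: Combine the cells.} Let $S$ be a finite union of $(k+1)$-boxes. Shift the grid of $(k+1)$-boxes by $v\in w\Z^d$, and consider the
$n\le2^d|S|/\ell^d$ resulting cells that meet $S$, with their variables $N_j,U_j,I_j$. By Claim 2 and conditional independence,
\[
E\left[e^{\beta\sum_jU_j}\right]\le(1+\kappa')^nE\Big[\prod_j\left(1-\kappa+\kappa e^{\beta_kN_j}\right)\Big].
\]
The product is the average of $e^{\beta_kD_k(S')}$, where $S'$ includes each cell independently with probability $\kappa$.
Put $q=\beta_kt^{-\theta_0}\ell^d$. Then $q\le1$, because $\theta_0>d/2$ when $d\le2$, and $\theta_0>\theta_1$ when $d\ge3$. So (\ref{hyp}) gives
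\[
E\left[e^{\beta\sum_jU_j}\right]\le(1+\kappa')^n(1-\kappa+\kappa e^q)^n\le e^{n(\kappa'+2\kappa q)} .
\]

A $B$ particle contributes to at most one $I_j$. Thus $\sum_jI_j$ is at most the number of sites whose attached walk, during $[u_k,u_{k+1}]$,
visits one of the $n$ cells and moves a distance at least $w$. This is a sum of independent indicators with mean at most $n\exp(-cT^{2\sigma})$.
Since $\beta(n_*+1)/\zeta\le24t^{3\sigma/4}$,
\[
E\Big[\exp\Big(\zeta^{-1}\beta(n_*+1)\sum_jI_j\Big)\Big]\le e^{n\kappa'} .
\]
By (\ref{Ubound}) and H\"older's inequality,
\[
E\Big[\exp\Big((1-\zeta)\beta\sum_jD_{k+1}(\mbox{core}_j)\Big)\Big]\le e^{2n(\kappa'+\kappa q)} .
\]

Each $(k+1)$-block lies in a core for a fraction $(1-4w/\ell)^d\ge1-\zeta$ of the shifts $v$.
So $(1-\zeta)D_{k+1}(S)$ is at most the average over $v$ of $\sum_jD_{k+1}(\mbox{core}_j)$.
Apply Jensen's inequality to this average, and once more to lower the coefficient from $(1-\zeta)^2\beta$ to $\beta_{k+1}$. We obtain
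\[
\log E\left[e^{\beta_{k+1}D_{k+1}(S)}\right]\le C\beta_{k+1}|S|\left(\frac{\kappa'}{\beta_k\ell^d}+t^{\sigma-\theta_0}K^{-\theta}\right)
\le\beta_{k+1}T^{-\theta_0}|S| ,
\]
provided $\sigma<\delta(\theta-\theta_0)$. This completes the proof of Proposition \ref{induction}. \qed

\subsection{Proof of Theorem \ref{t1}} \label{s3.3}
By (\ref{hyp}) and Jensen's inequality, $b(u_k)\le t_k^{-\theta_0}$. Since $b$ is non-increasing, $b(u)=O(u^{-\theta_0/(1+\delta)})$,
and this exponent can be taken as close to $\theta_*$ as we wish.

Let $\Gamma$ be the arrow path from the origin. An $A$ particle starting at the origin survives unless $\Gamma$ meets a living $B$ particle.
Before time $u_1$ this has probability at most $\eps R((1+\lambda)t_1)$.
A meeting during $[u_{k+1},u_{k+2}]$ involves a $B$ particle that was alive at time $u_k$.
Except with probability $e^{-t_k^\sigma}$, that particle was then within distance $\ell_{k+2}$ of the origin.
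Given $\F_{u_k}$, each such particle meets $\Gamma$ after time $u_{k+1}$ with probability at most $Ct_k^{\nu-d/2}$.
This is trivial for $d\le2$ and follows from (\ref{rw3}) for $d\ge3$. Therefore
\[
p-\psi(\infty)\le\eps R((1+\lambda)t_1)+\sum_{k\ge0}\left(e^{-t_k^\sigma}+C\ell_{k+2}^d\,t_k^{-\theta_0+\nu-d/2}\right).
\]
For small $\delta$ and $\sigma$ the $k$th term is at most $t_k^{-(\theta_0-\nu)/2}$.
The right side is thus as small as we please when $t_0$ is large and then $\eps$ is small. \qed

\section{Extinction} \label{s4}
In this section $\lambda=0$, $d\ge2$ and $0<p<1$, and constants may depend on $p$.
Section \ref{s4.1} gives two reductions. We then prove Theorem \ref{t2} for $d=2$ in section \ref{s4.2}, and for $d\ge3$ in section \ref{s4.3}.

\subsection{Two reductions} \label{s4.1}
Call a site \emph{doomed at time $t$} if it holds an $A$ particle that is annihilated later.
Different annihilations after time $t$ destroy different $A$ particles of time $t$. By translation invariance,
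\begin{equation} \label{doomed}
b(t)-b(\infty)\le P[0\mbox{ is doomed at time }t]\le a(t).
\end{equation}
\begin{Lemma} \label{reduction}
If $b(\infty)>0$ then $\psi(\infty)=0$.
\end{Lemma}
\begin{proof}
Take a copy of the system, with occupied sets $A_t,B_t$, and an independent rate one walk $\Gamma$ from the origin.
Replace the arrows leaving the current position of $\Gamma$ by the jumps of $\Gamma$.
The new arrows have the original law, and $\Gamma$ is their path from the origin. Let $A'_t,B'_t$ be the system they drive, from the same initial condition.

Suppose the origin starts with an $A$ particle. While that particle is alive in the new system,
\[
A'_t\subseteq A_t\cup\{\Gamma_t\},\qquad B_t\subseteq B'_t .
\]
Indeed, every other particle of $A'_t$ jumps together with a particle of $A_t$, and if they land on a site of $B_t$ both are annihilated there.
So the particle on $\Gamma$ survives only if $\Gamma$ avoids $\bigcap_tB_t$.
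This set is stationary and ergodic, has density $b(\infty)>0$, and is independent of $\Gamma$. Hence $\Gamma$ hits it almost surely.
\end{proof}

\subsection{Dimension $d=2$} \label{s4.2}
We show that $b(t)\ge t^{-1+\eps/4}$ for large $t$. Then (\ref{doomed}) and Proposition \ref{bg} give $b(\infty)>0$, and Lemma \ref{reduction} applies. Put
\[
L=\log t,\quad t_0=\exp(L^{1/8}),\quad J=\Big\lceil\frac{2L}{\log(1/\eps)}\Big\rceil,\quad L'=\frac{\eps L}{8\log(1/\eps)},\quad
k_*=\big\lceil\sqrt{J+L'}\,\big\rceil+1 .
\]
Let $\Lambda_k=\{1,\ldots,k\}^2$ and $\Lambda=\Lambda_{k_*}$. Run the full system, and let $\Lambda$ absorb particles from time $t_0$ onwards.
Let $H(s)$ be the number absorbed strictly before time $s$.

\vspace{.05in}
\noindent
\textbf{Claim 3.} $E[\eps^{H(t)}]\ge t^{-1+\eps/2}$ for large $t$.

\vspace{.05in}
Fix a small $\eta>0$. Let $s_i=t_0(1+\eta)^i$ for $i\in\Z$, and $Z_i=E[\eps^{H(s_i)}]$, so that $Z_i=1$ for $i\le0$.
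Below, $o(1)$ is as $t\to\infty$, uniformly in $i\ge0$.
Let $\phi_i(y)$ be the probability that the arrow path from $(y,s_{i-1})$ visits $\Lambda$ during $[s_i,s_{i+1})$.
By (\ref{rw2}), a walk in $\Lambda$ hits the origin within time $\sqrt{s_i}$ with probability $1-o(1)$.
Together with the local limit theorem this gives
\[
\sum_y\phi_i(y)\le(1+o(1))R(\eta s_i+\sqrt{s_i})=(1+o(1))\frac{\pi\eta s_i}{\log s_i},\qquad\sup_y\phi_i(y)\le\frac{C}{\log s_i}=o(1).
\]
Fix $m$ with $(1+\eta)^{1-m}\le\eta$. Restart the full system from all sites at time $s_{i-m}$, and let $\Sigma_i$ be the sum of $\phi_i$ over its particles at time $s_{i-1}$.
This variable is independent of $\F_{s_{i-m}}$, and it bounds $E[H(s_{i+1})-H(s_i)|\F_{s_{i-1}}]$ from above.
By Proposition \ref{bg} its mean is at most $\mu=\eta(1+3\eta)$, and by Lemma \ref{na} its variance is $o(1)$.
Use $\eps^h\ge1-(1-\eps)h$ for integers $h\ge0$, and $\Sigma_i\le\mu+(\Sigma_i-\mu)_+$, to find
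\[
Z_{i+1}\ge Z_i-(1-\eps)E\left[\eps^{H(s_{i-1})}\Sigma_i\right]\ge Z_i-(1-\eps)\mu Z_{i-1}-o(1)Z_{i-m}.
\]
Let $\chi=(1-\eps)\eta(1+6\eta)$. If $Z_j\ge(1-\chi)Z_{j-1}$ for all $j\le i$, then
\[
\frac{Z_{i+1}}{Z_i}\ge1-\frac{(1-\eps)\mu}{1-\chi}-o(1)\ge1-\chi .
\]
So $Z_i\ge(1-\chi)^i$ by induction. We need at most $1+L/\log(1+\eta)$ steps to pass time $t$, and
$-\log(1-\chi)/\log(1+\eta)\to1-\eps$ as $\eta\to0$. This proves Claim 3.

\vspace{.05in}
For $k\le k_*$, start coalescing walks from all sites outside $\Lambda_k$, and let $E_k$ be the number absorbed by $\Lambda_k$ before time $t_0$.
Its mean is at most $k\int_0^{t_0}a(s)\,ds\le CL^{3/4}$. Lemma \ref{na}(ii), with a large fixed $\beta$, gives $P[E_k>L']\le t^{-3}$.

Since $\eps^J\le t^{-2}$, Claim 3 provides $j\le J$ with $\eps^jP[H(t)\le j]\ge t^{-1+\eps/2}/(2J+2)$.
Let $k$ be the least integer with $k^2>j+L'$. Then $k\le k_*$ and $k^2\le j+L'+2k_*$.
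With probability $\eps^{k^2}$, independently of the arrows, $\Lambda_k$ starts filled with $B$ particles.
In that case at most $E_k+H(t)$ of them are annihilated before time $t$.
To see this, trace each annihilated $A$ particle back to time $0$ or time $t_0$, as appropriate, and follow it to its absorption.
Two that are absorbed together have already coalesced, and can remove only one $B$ particle. Hence
\[
k_*^2\,b(t)\ge\eps^{k^2}\left(P[H(t)\le j]-t^{-3}\right)\ge t^{-\eps/8}\eps^{2k_*}\left(\frac{t^{-1+\eps/2}}{2J+2}-t^{-3}\right).
\]
As $k_*=O(\sqrt L)$, we conclude that $b(t)\ge t^{-1+\eps/4}$ for large $t$. \qed

\subsection{Dimensions $d\ge3$} \label{s4.3}
\begin{Lemma} \label{persist}
There is $c_0>0$ such that $b(t)\ge c_0a(t)$ for all large $t$.
\end{Lemma}
\begin{proof}
Take $s_0$ large, and put $h_i=s_i^{5/6}$ and $s_{i+1}=s_i+h_i$. Note that $\sum_is_i^{-1/4}\to0$ as $s_0\to\infty$.
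Let $f(t)$ be the probability that no arrow path started at time zero outside a ball $Q$ about the origin has visited the origin by time $t$.
Then $b(t)\ge\eps^{|Q|}f(t)$. Choose $Q$ so large that $f(s_1)\ge1-s_1^{-1/6}$.

For $i\ge1$ let $\phi(y)=P_y[h_{i-1}<\tau\le h_{i-1}+h_i]$, and let $\Sigma$ be the sum of $\phi$ over $\xi_{s_{i-1}}$.
Given $\F_{s_{i-1}}$, the first visit falls in $(s_i,s_{i+1}]$ with probability at most $\Sigma$. By (\ref{rw3}),
\[
\sum_y\phi(y)=R(h_{i-1}+h_i)-R(h_{i-1})\le h_i(\gamma+Cs_i^{-5/12}),\qquad\sup_y\phi(y)\le Cs_i^{-5/12}.
\]
Lemma \ref{lower} gives $a(s_{i-1})\le a(s_i)(1+Cs_i^{-1/6})$. So $E[\Sigma]\le\gamma a(s_i)h_i+Cs_i^{-1/3}$, and here $\gamma a(s_i)h_i\sim s_i^{-1/6}$.
By Bernstein's inequality, $\Sigma$ exceeds its mean by $s_i^{-1/4}$ with probability at most $\exp(-cs_i^{1/12})$. Therefore
\begin{equation} \label{frec}
f(s_{i+1})\ge f(s_i)-f(s_{i-1})\left(\gamma a(s_i)h_i+Cs_i^{-1/4}\right)-\exp(-cs_i^{1/12}).
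\end{equation}

We show by induction that $f(s_i)\ge a(s_i)$ and $f(s_{i-1})\le(1+3s_i^{-1/6})f(s_i)$. Both hold for $i=1$.
If they hold up to $i$, then (\ref{frec}) becomes
\[
f(s_{i+1})\ge f(s_i)\left(1-\gamma a(s_i)h_i-Cs_i^{-1/4}\right),
\]
with $C$ independent of $i$ and $s_0$. This gives the second statement for $i+1$. Dividing by the bound in Lemma \ref{upper},
\[
\frac{f(s_{i+1})}{a(s_{i+1})}\ge\frac{f(s_1)}{a(s_1)}\prod_{j=1}^i\left(1-Cs_j^{-1/4}\right)\ge1 ,
\]
which is the first. The lemma follows, since $f$ is monotone and $a(s_{i+1})/a(s_i)\to1$.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{t2} for $d\ge3$.}
Suppose that $\psi(\infty)>0$. Then $b(\infty)=0$ by Lemma \ref{reduction}.
By (\ref{doomed}) and Lemma \ref{persist}, the origin is doomed at time $t$ with probability at least $c_0a(t)$.
We show that doomed sites carry too many of the original $A$ particles.

Fix $u>0$. Let $m(y)$ be the number of original $A$ particles that are alive and at $y$ at time $u$, so that $E[m(y)]=\psi(u)$.
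This field is square integrable and is a translation covariant function of independent variables. Hence $\mathrm{Cov}(m(0),m(z))\to0$ as $|z|\to\infty$.
For $t>u$, let $\hat n$ be the number of sites $y$ whose arrow path from $(y,u)$ is at the origin at time $t$, and let $\hat m$ be the sum of $m(y)$ over these sites.
The arrows after time $u$ are independent of $m$, so as $t\to\infty$
\[
E\left[(\hat m-\psi(u)\hat n)^2\right]=\sum_z\mathrm{Cov}(m(0),m(z))\,P_z[\tau\le2(t-u)]=o(t).
\]
Put $\hat a=a(t-u)\sim1/(\gamma t)$. By Chebyshev's inequality and Proposition \ref{bg},
\[
P\Big[\hat n>0,\ \hat m<\frac{c_0\psi(\infty)}{4\hat a}\Big]\le P\Big[0<\hat n<\frac{c_0}{2\hat a}\Big]+o(t)\,\hat a^2\le\Big(\frac{c_0}2+o(1)\Big)\hat a .
\]
If the origin is doomed then $\hat n>0$, and every original particle counted by $\hat m$ is annihilated at some time after $u$.
By translation invariance, for large $t$,
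\[
\psi(u)-\psi(\infty)\ge E[\hat m;\ 0\mbox{ is doomed at time }t]\ge\frac{c_0\psi(\infty)}{4\hat a}\cdot\frac{c_0\hat a}3=\frac{c_0^2\psi(\infty)}{12}.
\]
The right side does not depend on $u$. Letting $u\to\infty$ gives a contradiction. \qed

\section{Appendix: details for some proofs} \label{s5}
\subsection{The comparison in Claim 1} \label{s5.1}
Suppose $I=0$. We check that two inclusions hold throughout the period: every local $A$ particle is at the site of a true $A$ particle,
and every $B$ particle from the cell that is alive in the true system is alive in the local system.
They hold at the start, and are preserved by motion, coalescence and deletion.

Suppose a true $A$ particle is annihilated in the interior. As $I=0$, its partner comes from the cell, and so is present in the local system.
Any local $A$ particle at that site is then annihilated too.

Suppose next that the local system annihilates a $B$ particle $i$ that is still alive in the true system.
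A true $A$ particle is at the same site, so the true system removes the $B$ particle of highest label there.
That particle comes from the cell, since $I=0$, and so it is also present in the local system. But $i$ has the highest label among the local ones, so it is $i$.

Finally, when $I=0$ every true $B$ particle that ends in the core comes from the cell. So each true defect in the core is also a local defect.

\subsection{The third moment in Lemma \ref{upper}} \label{s5.2}
Reading the arrows backwards shows that $n_h$ has the law of the size at time $h$ of a voter model cluster started from one site.
From size $n$ this moves up and down by one at equal rates, each at most $n$. Hence
\[
E[n_h]=1,\qquad\frac{d}{dh}E[n_h^2]\le2,\qquad\frac{d}{dh}E[n_h^3]\le6E[n_h^2],
\]
and $E[n_h^3]\le Ch^2$ for $h\ge1$.

\end{document}
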